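# Gain depletion strictly locks distant vibrating soliton molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that vibrating soliton molecules separated by nanoseconds can lock strictly through the gain they share, in a round-trip laser model with slow gain and small bounded disturbances. Any number $N$ of evenly spaced molecules are frequency locked from all initial phases and for any vibration waveform, provided that one single-molecule coefficient does not vanish. After a short transient, at most $N-1$ phase slips ever occur. For two molecules we obtain the exact range of separations over which locking takes place. It is centered on half the round trip and does not depend on the coupling strength. For a sinusoidal energy modulation, the gain selects either a vibration in unison or a vibration wave with a definite direction.

*Keywords:* soliton molecule, long-range interaction, gain depletion and recovery, synchronization

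## Introduction

Solitons in a mode-locked laser can bind into molecules, whose internal vibrations are limit cycles of the cavity dynamics [1–3]. A cavity often holds several molecules. When they are close enough to interact coherently, their motions can lock [4]. At nanosecond separations, only weak and incoherent interactions remain, such as gain depletion and recovery [5] or electrostriction [6]. These are known to arrange the positions of the pulses. Their effect on the vibrations is much less understood.

Hamdi *et al.* [7] timed two molecules 7.58 ns apart by superlocalization. They found that the distance between the molecules oscillates at the internal vibration period, and they inferred a long-range synchronization. Their record of 4221 round trips could not establish its strength. They expected it to be too weak for strict locking, and left open whether distant molecules can drive each other resonantly.

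Other work has shown that a molecule responds resonantly to a modulated gain [8] and locks to an external modulation [9]. Nine breathers have been seen to fall into step in one cavity, an observation described by a postulated all-to-all Kuramoto equation [10]. Kuramoto-type models have also been obtained for the optical phases [11] and for the positions [12] of the pulses in harmonically mode-locked lasers. To our knowledge, no earlier work gives a condition under which the vibrations of distant molecules must lock.

Here we derive such conditions from the gain dynamics. The key is that the molecules cross the amplifier one after another. This ordering, which a mean-field description discards, allows phase slips in one direction only. We treat any number of molecules first, then solve the two-molecule problem, and finally determine the locked patterns. The work is theoretical, and all experimental numbers are taken from Ref. [7].

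## Internal motion: identical molecules in a shared gain

Consider $N\ge2$ non-overlapping molecules in a ring of round-trip time $T$. We label their passages through the amplifier by a single index $n$, so that $n$ and $n+N$ refer to the same molecule. At passage $n$:

- $x_n$ is the field of the molecule, up to a time shift and an optical phase;
- $t_n$ is its arrival time, and $\ell_n=N(t_{n+1}-t_n)/T$ is the normalized gap behind it;
- $g_n$ is the deviation of the gain from its operating value.

Even spacing corresponds to $\ell_n=1$. Integrating the rate equation of a slow amplifier [5] over one molecule and one gap gives the model

$$
\begin{aligned}
x_{n+N}&=F(x_n,g_n)+\epsilon\,[F_1(x_n,g_n)+\xi_n],\\
g_{n+1}&=g_n+\epsilon\,[\ell_nP(g_n)-E(x_n,g_n)+\zeta_n].
\end{aligned}\tag{1}
$$

Here $F$ is the round-trip map at frozen gain, $E$ is the normalized energy that a molecule extracts, and $P$ is the net pumping. The coupling $\epsilon$ is the ratio of the molecule energy to the saturation energy, typically of order $10^{-5}$ in erbium fiber. The term $F_1$ contains corrections that have the same form for every molecule, such as self-depletion. The disturbances $\xi_n,\zeta_n$ are arbitrary and include higher orders in $\epsilon$.

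We do not specify $F$, and $x$ may be infinite-dimensional. We assume that the functions below have bounded derivatives up to third order, and that one molecule has the following properties.

**(H1)** For each small constant $g$, a closed curve attracts a fixed neighborhood at a uniform exponential rate, and $F$ acts on it as a rotation by $\Omega(g)$. The curve, $\Omega(g)$ and the asymptotic phase $\Theta$ are smooth in $g$, with

$$\Theta(F(x,g),g)=\Theta(x,g)+\Omega(g).\tag{2}$$

We use coordinates $x=(\theta,y)$, where $\theta=\Theta(x,0)$ and $y=0$ on the cycle at $g=0$. The transverse part of $F$ contracts: $\|\partial_yF^y\|\le\lambda<1$.

**(H2)** The vibration is not commensurate with the round trip: $\Omega=\Omega(0)\in(0,2\pi)$ and $\Omega/2\pi$ is irrational.

**(H3)** The mean $\bar E(g)$ of $E$ over the cycle satisfies $\bar E(0)=P(0)=1$ and $\bar E'(0)>P'(0)$. In other words, the gain saturates.

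On the cycle at $g=0$, write $E(\theta)$ for the energy, $Z(\theta)=\partial_gF^\theta$ for the phase response to the gain, and $Q(\theta)=\partial_g\Theta$. Differentiating Eq. (2) gives

$$Z(\theta)=\Omega'+Q(\theta)-Q(\theta+\Omega),\qquad \Omega'=\Omega'(0).\tag{3}$$

With $\langle\cdot\rangle$ the average over $\theta$, we have $\langle E\rangle=1$ and $\langle Z\rangle=\Omega'$. The coefficient that governs locking is the covariance

$$\chi=\langle Z\,(E-1)\rangle .\tag{4}$$

We call the system *$\eta$-weak* if:

- $N\epsilon$, $\|\xi_n\|$, $|\zeta_n|$ and $|\ell_{n+N}-\ell_n|$ are at most $\eta$;
- the mean of any $N$ consecutive $\ell_n$ is within $\eta$ of 1;
- the initial values of $|g|$ and $\|y\|$ are at most $\eta$.

The initial phases are arbitrary. The gaps may be held by an acoustic trap or may drift.

## External motion: what the timing channel measures

We first ask whether an oscillating distance is enough to reveal locking. The center of an isolated vibrating molecule generally wobbles about a uniform motion. If $W(x,g)$ denotes this wobble, then

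$$t_{n+N}-t_n=T(g_n)+W(x_{n+N},g_n)-W(x_n,g_n)+O(\epsilon).$$

Set $\tilde t_n=t_n-W(x_n,g_n)$. By Eq. (1), $\tilde t_{n+1}-\tilde t_n$ changes by only $O(N\epsilon)$ per round trip. For $W=W_1\cos(\theta-\theta_W)$ on the cycle, the oscillating part of the distance between two molecules is therefore, to leading order,

$$W(\theta_2)-W(\theta_1)=-2W_1\sin\frac\psi2\,\sin\Big(\frac{\theta_1+\theta_2}2-\theta_W\Big),\qquad \psi=\theta_2-\theta_1 .\tag{5}$$

Its phase follows the mean of the two internal phases. This is the empirical rule found in Ref. [7], but Eq. (5) holds even without coupling.

The reported amplitude of $106\pm18$ fs and lag of $219^\circ$ would require $W_1=56\pm10$ fs, close to half the internal amplitude of 92 fs. Reference [7] rejects a local origin because only 20% of the timing variance of a single molecule lies at the vibration frequency. That fraction does not by itself fix $W_1$, so an absolute measurement would be the decisive test. In either case, locking has to be established from the long-time behavior of $\psi$.

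## Long-range interaction and strict locking

Suppose that two consecutive molecules are in the same state. Everything that affected the gain before the leader arrived is common to both, including the pump noise and all the other molecules. The follower sees an extra gain $\epsilon[\ell-E(\theta)]$. Their phase difference therefore moves at the mean rate $\epsilon\,b(\ell)$, where

$$b(\ell)=\langle Z\,(\ell-E)\rangle=\Omega'(\ell-1)-\chi .\tag{6}$$

If $b$ has the same sign for every gap, all neighboring phase differences cross multiples of $2\pi$ in the same direction. However, their sum round the ring is fixed, so the crossings must stop. Appendix A turns this argument into a proof.

**Theorem 1 (any number of molecules).** *Fix $\kappa>0$ and $\ell_{\max}$. There are $\eta>0$ and an integer $M$, both independent of $N$, with the following property. Let the system be $\eta$-weak, with $0\le\ell_n\le\ell_{\max}$ and $\sigma b(\ell_n)\ge\kappa$ for all $n$, for one sign $\sigma=\pm1$. Then, for all initial phases, the phase differences between all molecules remain bounded for all time.*

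*Moreover, read the $N$ neighboring differences $\delta_j$ every $M$ round trips, after a transient of $O(\ln\epsilon^{-1})$ round trips. They cross multiples of $2\pi$ only in the direction $\sigma$, and at most $N-1$ times in total.*

The condition on $b$ holds whenever $|\Omega'(\ell_n-1)|\le|\chi|-\kappa$. In a harmonically mode-locked laser it reduces to $\chi\neq0$. The proof also provides a counter for the slips. With $\rho_j=\sigma\delta_j \bmod 2\pi$, the integer

$$q=\Big\lfloor\frac1{2\pi}\sum_{j=1}^N\rho_j\Big\rfloor\in\{0,\dots,N-1\}\tag{7}$$

decreases by one at each slip and never increases.

To find the phases themselves, fix $N$ and let the gaps stay within $\eta$ of constants $\ell_1,\dots,\ell_N$ of mean 1. Appendix B shows that, on the slow time $\epsilon\times$(number of round trips), the phase differences follow

$$\dot\varphi_j=\Omega'\sum_{k=1}^{j-1}(\ell_k-1)+\sum_{m=1}^{N}H(\varphi_{j-m}-\varphi_j),\tag{8}$$

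$$\varphi_{j-N}=\varphi_j-\Omega,\qquad H(\psi)=\langle Q(\theta)\,[1-E(\theta+\psi)]\rangle .$$

Each molecule is driven equally by the $N$ preceding passages. The coupling depends on their order, while the distances enter only as a detuning.

Appendix B also shows that the full system (1) *locks* to every asymptotically stable pattern of Eq. (8), in the following sense. Choose a tolerance and a compact subset of the basin of the pattern. For small enough $\eta$, phase differences starting in that subset come within the tolerance of the pattern and stay there forever.

For two molecules with gaps $dT$ and $(1-d)T$, Eq. (8) gives

$$\dot\psi=\Omega'(2d-1)-\Gamma(\psi-\Omega/2),\qquad \Gamma(u)=H(u-\Omega/2)-H(-u-\Omega/2).\tag{9}$$

The function $\Gamma$ is odd, so its range is symmetric. Equation (3) gives $\Gamma(\Omega/2)=-\chi$, hence $\max\Gamma\ge|\chi|$.

**Theorem 2 (two molecules).** *If $|\Omega'(2d-1)|<\max\Gamma$, then for small enough $\eta$ the lag $\psi$ stays bounded from every initial phase, and the pair locks to the stable roots of Eq. (9). If $|\Omega'(2d-1)|>\max\Gamma$, then for small enough $\eta$ the lag drifts without bound.*

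The criterion does not contain $\epsilon$. The molecules are copies of one attractor, so their only detuning comes from the same gain that couples them.

The result becomes explicit when the energy modulation is sinusoidal, $E=1+E_1\cos\theta$. For any $Q$ we can then write

$$H(\psi)=A\cos(\psi+\Omega/2)+B\sin(\psi+\Omega/2),\qquad B=-\frac{\chi}{2\sin(\Omega/2)},\tag{10}$$

where $A$ is the reactive part of the coupling. Since $\Gamma(u)=2B\sin u$, the locking window and the locked lag are

$$|2d-1|<\frac{|\chi|}{|\Omega'|\sin(\Omega/2)},\qquad 
\sin\Big(\psi-\frac\Omega2\Big)=\frac{\Omega'(1-2d)\sin(\Omega/2)}{\chi}.\tag{11}$$

The stable branch has $\chi\cos(\psi-\Omega/2)<0$. At $d=1/2$ the molecules vibrate in phase if $\chi<0$ and in antiphase if $\chi>0$. The locking rate there is $\epsilon|\chi|/\sin(\Omega/2)$ per round trip. Slow vibrations are thus favored: for the period of 143.5 round trips in Ref. [7], $1/\sin(\Omega/2)\simeq46$.

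For $N$ evenly spaced molecules, Eq. (8) has $N$ uniform waves, $\delta_j\equiv(\Omega+2\pi p)/N$ with $p=0,\dots,N-1$. Appendix C determines which of them are selected.

**Theorem 3 (locked patterns).** *Let $E$ be sinusoidal, $\ell_j=1$, $\chi\ne0$ and $\sigma=-\operatorname{sgn}\chi$. Then Eq. (8) has the following properties.*

*(a) For every $A$, the wave*

$$\delta_j=\frac{\Omega}{N}\quad(\chi<0),\qquad \delta_j=\frac{\Omega-2\pi}{N}\quad(\chi>0)\tag{12}$$

*is exponentially stable and attracts every configuration with $q=0$.*

*(b) If $N$ is odd and $\chi(\pi-\Omega)>0$, the wave $\delta_j=\pi+(\Omega-\pi)/N$ is also stable. All other uniform waves are unstable.*

*(c) If $|A/B|$ is below a positive constant depending on $N$ and $\Omega$, almost every initial condition converges to one of these stable waves.*

The step $\Omega/N$ is the phase accumulated between two passages, so $\chi<0$ gives a vibration in unison. For $\chi>0$, each molecule lags the one ahead of it by $2\pi/N$. The mirror-image wave is unstable for every $N\ge4$. A mean-field model cannot make this selection, because its repulsive regime has a continuum of neutral states for $N\ge4$ [13].

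## Discussion and conclusion

The locking conditions involve only properties of one molecule. The phase response $Z$ can be probed by a weak gain modulation, as in the setup of Ref. [9], and $E$ is accessible with a photodiode. Equation (11) can therefore be tested without a fit to two-molecule data. It predicts that, when the window is narrower than the cavity, locking is lost by bringing the molecules *closer*.

As an illustration, suppose that the lag of $219^\circ$ seen at $d\simeq0.33$ in Ref. [7] were a locked value. Equation (11) would then give $\chi>0$ and a window of roughly $0.23<d<0.77$. The phases drift during that record, however, and we do not claim that it was locked.

The results have three limitations. First, they are asymptotic: we prove that a threshold $\eta$ exists, but do not evaluate it for a particular laser. Second, acoustic effects may set the gaps, but their direct action on the vibration must be small enough to count as a disturbance. Third, the disturbances are bounded. With white noise added, Eq. (9) becomes the standard noisy locking equation, whose slips are exponentially rare when the locking rate far exceeds the phase diffusion constant [14]. We have not extended Theorem 1 to white noise.

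To conclude, neither the weakness of the interaction nor the distance prevents strict locking. Distant molecules drive each other resonantly through the gain, which answers the question raised in Ref. [7] within the model (1). The argument uses only a limit cycle and a slow shared gain, so it also applies to breathing solitons that satisfy (H1)–(H3).

## Appendix A: Proof of Theorem 1

Isochrons and averaging are standard tools [14]. The counting argument is a one-way version of the non-crossing property of identical oscillators [15], and $q$ is a discrete Lyapunov function in the spirit of Ref. [16].

Constants $C$ and $O(\cdot)$ depend only on $F,F_1,E,P$ and $\ell_{\max}$. We use Weyl's theorem in this form: the averages of a continuous function along an irrational rotation converge to its mean, uniformly in the starting point.

### Confinement of the gain

We first show that, for every $\mu>0$, a small enough $\eta$ independent of $N$ ensures

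$$|g_n|\le\mu,\qquad\|y_n\|\le\mu\qquad\text{for all }n.\tag{A1}$$

By (H1), $\|y_{n+N}\|\le\lambda\|y_n\|+C(|g_n|+\epsilon)$. Hence, for $\eta\le\nu$, we have $\|y\|\le C_1\nu$ as long as $|g|\le2\nu$. Take $\nu$ small, with $\max(2,C_1)\,\nu\le\mu$.

By (H2) and continuity, there is $g_+\in(0,\nu)$ with $\Omega(g_+)/2\pi$ irrational. By (H3), $\bar E(g_+)-P(g_+)=3\kappa_1>0$. Attraction to the cycle and Weyl's theorem provide an integer $M_1$ such that, at frozen gain $g_+$, the mean of $E$ over $M_1$ round trips exceeds $P(g_+)+2\kappa_1$. This holds for every starting point with $\|y\|\le C_1\nu$.

During a block of $M_1$ round trips, $g$ moves by at most $CM_1N\epsilon\le CM_1\eta$. Suppose that the block starts within $CM_1N\epsilon$ of $g_+$. Each molecule then follows a frozen-gain orbit, with an error that vanishes with $\eta$ uniformly in $N$. Summing Eq. (1) over the block shows that $g$ decreases by at least $\kappa_1M_1N\epsilon$.

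Thus $g$ never exceeds $g_+$ at the end of a block. The same argument gives a lower barrier $g_-\in(-\nu,0)$. Within the blocks, $|g|\le\nu+CM_1\eta\le2\nu$, which closes the induction and proves (A1).

### Comparison of two neighbors

Take $\eta\le\mu$. Lift the phases to real numbers so that $\theta_{n+N}-\theta_n=\Omega+O(\mu)$. For one pair of neighbors, set

$$\delta=\theta_{n+1}-\theta_n,\qquad a=\operatorname{dist}(\delta,2\pi\mathbb Z),\qquad w=\|y_{n+1}-y_n\|.$$

A superscript $+$ denotes the value one round trip later.

By (H1), $F^\theta=\theta+\Omega+g\tilde Z(\theta,y,g)$ with $\tilde Z(\theta,0,0)=Z(\theta)$. Since $F^y(\theta,0,0)=0$, we also have $\partial_\theta F^y=O(\mu)$. Finally, $g_{n+1}-g_n=\epsilon[\ell_n-E(\theta_n)+O(\mu)]$. Subtracting the equations of the two molecules gives

$$
\begin{aligned}
\delta^+-\delta&=\epsilon Z(\theta_n)[\ell_n-E(\theta_n)]+O\big(\mu(a+w+\epsilon)\big),\\
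w^+&\le\lambda w+C\mu a+C\epsilon .
\end{aligned}
$$

In particular, $a^+\ge a-C\mu(a+w)-C\epsilon$.

Let $\lambda_1=(1+\lambda)/2$, and take $\mu$ so small that $\lambda+C\mu\le\lambda_1\le1-2C\mu$. Then

$$w^+-a^+\le\lambda_1(w-a)+2C\epsilon .$$

After $O(\ln\epsilon^{-1})$ round trips, we therefore have $w\le a+O(\epsilon)$ permanently. From then on,

$$\delta^+-\delta=\epsilon Z(\theta_n)[\ell_n-E(\theta_n)]+O\big(\mu(a+\epsilon)\big).\tag{A2}$$

### One-way crossing

Choose $M$ so that the mean of $Z(\ell-E)$ over $M$ steps of the rotation $\Omega$ is within $\kappa/2$ of $b(\ell)$, for all starting phases and all $\ell\in[0,\ell_{\max}]$. Require $M\mu\le1$.

Consider a block of $M$ round trips that starts with $a=a_0$. By Eq. (A2), $a=O(a_0+M\epsilon)$ throughout the block. The phase departs from a rigid rotation by $O(M\mu)$, and the gap changes by at most $M\mu$. Summing Eq. (A2), the increment $D$ of $\delta$ over the block satisfies

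$$|D|\le C_2M(\mu a_0+\epsilon),\qquad 
\sigma D\ge\tfrac12\kappa M\epsilon-C_2M\mu\,(a_0+M\epsilon),$$

where $C_2$ does not depend on $M$ or $\mu$.

Now choose $\mu$ so that $C_2M\mu\le1/4$ and $C_2(4C_2+1)M\mu<\kappa/2$. Then choose $\eta$ so that (A1) holds. There are two cases:

- If $a_0\ge4C_2M\epsilon$, then $|D|\le a_0/2$, so no multiple of $2\pi$ is crossed.
- If $a_0<4C_2M\epsilon$, then $\sigma D>0$.

In both cases, the integer $k=\lfloor\sigma\delta/2\pi\rfloor$ does not decrease from one block to the next.

### Counting the slips

The $N$ differences round the ring telescope:

$$\sum_{j=1}^N\delta_j=\theta_{n+N}-\theta_n=\Omega+O(\mu)\in(0,2\pi).$$

Since $\sigma\delta_j=2\pi k_j+\rho_j$, the integer $q+\sum_jk_j=\lfloor\sigma\sum_j\delta_j/2\pi\rfloor$ is constant. Each $k_j$ is nondecreasing and $0\le q\le N-1$. The $k_j$ can therefore increase at most $N-1$ times in total.

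Every $\delta_j$ is thus bounded at the ends of the blocks, and it moves by $O(M\mu)$ within a block. ∎

### Hypotheses associated with the model

Hypothesis (H1) is the usual description of a stable limit cycle of a distributed master equation. We assume it here and do not derive it for a specific cavity.

An explicit example shows that the hypotheses are compatible with all values of $A$, $B$ and $\Omega'$. Let $x\in\mathbb C$ and $v=x-gv_0$. Let $F$ be the time-one map of

$$\dot v=[1-|v|^2+i(\Omega+\Omega'g)]\,v .$$

Take $P=1$ and $E=1+\beta_0g+E_1\operatorname{Re}x$, with $\beta_0$ large. Then $\Theta=\arg(x-gv_0)$ and $Q=-\operatorname{Im}(v_0e^{-i\theta})$. Hence $H(\psi)=\tfrac12E_1\operatorname{Im}(v_0e^{i\psi})$, where $v_0\in\mathbb C$ is arbitrary.

## Appendix B: The phase equation and proof of Theorem 2

In this appendix constants may depend on $N$. Let $h$ be the gain at the start of a round trip, and let $x_j,g_j$ refer to the $j$th passage of that round trip. Define $\varphi_j=\Theta(x_j,h)$, which differs from $\theta_j$ by $O(\mu)$.

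With $e_k=\ell_k-E(\varphi_k)$, Eqs. (1) and (A1) give

$$g_j-h=\epsilon\sum_{k<j}e_k+O(\epsilon\mu),\qquad h^+-h=\epsilon\sum_{k=1}^Ne_k+O(\epsilon\mu).$$

Expand $\varphi_j^+=\Theta(x_j^+,h^+)$ about $\Theta(F(x_j,h),h)=\varphi_j+\Omega(h)$:

$$\varphi_j^+-\varphi_j=\Omega(h)+(g_j-h)Z(\varphi_j)+(h^+-h)Q(\varphi_j+\Omega)+\epsilon f(\varphi_j)+O(\epsilon\mu).$$

Here $f$ is the $\theta$ component of $F_1$ on the cycle. By Eq. (3), this becomes

$$\varphi_j^+-\varphi_j=\Omega(h)+\epsilon\Big\{[\Omega'+Q(\varphi_j)]\sum_{k<j}e_k+Q(\varphi_j+\Omega)\sum_{k\ge j}e_k+f(\varphi_j)+O(\mu)\Big\}.$$

Over $M$ round trips, all phases rotate rigidly by $\Omega$ per round trip, up to $O(M\mu)$. By Weyl's theorem, the braces can then be replaced by their average over a common shift of all phases. The error is made arbitrarily small by choosing first $M$ large and then $\mu$ small.

In this average:

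- $Q(\varphi_j)e_k$ gives $\langle Q\rangle(\ell_k-1)+H(\varphi_k-\varphi_j)$;
- $Q(\varphi_j+\Omega)e_k$ gives $\langle Q\rangle(\ell_k-1)+H(\varphi_k-\Omega-\varphi_j)$;
- $\Omega'e_k$ gives $\Omega'(\ell_k-1)$.

The terms in $\langle Q\rangle$ sum to zero, while $\Omega(h)$ and $\langle f\rangle$ are common to all molecules. The phase differences therefore follow an Euler scheme for Eq. (8), with step $\epsilon M$ and an arbitrarily small error in the velocity. By Gronwall's inequality, they follow Eq. (8) as closely as desired on any slow-time interval of fixed length, uniformly in its starting time.

Now take an asymptotically stable pattern, a compact set $K$ in its basin, and a small closed ball $U$ around it. There is a time $\tau$ after which Eq. (8) keeps the image of $K\cup U$ inside the ball of half the radius. For small $\eta$, the true phases are then in $U$ during $[\tau,2\tau]$. Restarting at $\tau,2\tau,\dots$ shows that they stay in $U$ forever.

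For Theorem 2, suppose first that $|\Omega'(2d-1)|<\max\Gamma$. In each period, the right-hand side of Eq. (9) is strictly positive on one closed interval and strictly negative on another. For small $\eta$, the steps keep these signs and are too short to jump over the intervals. The lag is therefore trapped. If the inequality is reversed, all steps have the same sign and are bounded away from zero, so the lag is unbounded. ∎

## Appendix C: Proof of Theorem 3

### Polygon representation

Set $z_n=e^{i\varphi_n}$, so that $z_{n+N}=e^{i\Omega}z_n$, and define

$$G_n=\frac{1}{1-e^{-i\Omega}}\sum_{m=1}^Nz_{n-m},\qquad u_n=\bar z_n\,\frac{G_n+G_{n+1}}2 .$$

Then $G_{n+1}-G_n=z_n$ and $G_{n+N}=e^{i\Omega}G_n$. The $G_n$ are the vertices of a polygon with unit sides, which closes up to a rotation by $\Omega$. Up to a common constant, Eqs. (8) and (10) read

$$\dot\varphi_n=\operatorname{Re}(c\,u_n),\qquad c=2\sin(\Omega/2)\,(B+iA),\qquad\operatorname{Re}c=-\chi .\tag{C1}$$

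Define the linear operator $\mathcal C$ by $(G_n+G_{n+1})/2=-\tfrac i2(\mathcal Cz)_n$. The waves $z_n=e^{in\delta}$ with $N\delta\equiv\Omega \pmod{2\pi}$ form an orthogonal eigenbasis, with eigenvalues $\cot(\delta/2)$. Hence $\mathcal C$ is Hermitian, and

$$V\equiv z^\dagger\mathcal Cz=2i\sum_{n=1}^Nu_n=2\sum_{n=1}^N\operatorname{Im}(\bar G_nG_{n+1})\le N\cot\frac{\Omega}{2N}.\tag{C2}$$

### Stability of the waves

Equation (C1) can be written $\dot\varphi_n=\frac12\operatorname{Im}[c\,\bar z_n(\mathcal Cz)_n]$. Take the wave $\delta=2\alpha$, with $\alpha=(\Omega+2\pi p)/2N\in(0,\pi)$. Perturb its phases by $e^{2i\beta n}$, with $\beta=\pi l/N$ and $l=1,\dots,N-1$. The growth rate is

$$\Lambda=\tfrac14\big\{c\,[\cot(\alpha+\beta)-\cot\alpha]+\bar c\,[\cot(\alpha-\beta)-\cot\alpha]\big\},$$

so that

$$\operatorname{Re}\Lambda=\frac\chi2\,\frac{\cot\alpha\,\sin^2\beta}{\sin^2\beta-\sin^2\alpha}.$$

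By (H2), this is finite and nonzero. It is negative for all $l$ in exactly two cases.

1. $\sin^2\alpha<\sin^2(\pi/N)$ and $\chi\cot\alpha<0$. This means $p=0$ for $\chi<0$ and $p=N-1$ for $\chi>0$, which is Eq. (12).
2. $\sin^2\alpha$ exceeds every $\sin^2\beta$, and $\chi\cot\alpha>0$. This requires $N$ odd and $\alpha=\pi/2+(\Omega-\pi)/2N$. The sign condition then reads $\chi(\pi-\Omega)>0$.

This proves (b) and the stability statement in (a).

### Basin of the selected wave

The reflection $\varphi\to-\varphi$ replaces $(c,\Omega)$ by $(-\bar c,2\pi-\Omega)$. We may therefore assume $\operatorname{Re}c>0$. The set $q=0$ is then the simplex $\delta_n\ge0$, $\sum_n\delta_n=\Omega$.

Writing $G_{n+1}$ in two ways gives $u_n+\frac12=e^{i\delta_n}(u_{n+1}-\frac12)$. On a face $\delta_n=0$, this yields $\dot\delta_n=\operatorname{Re}c>0$, so the flow enters the interior. In the interior, the same identity reads

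$$\cot(\delta_n/2)\,(u_{n+1}-u_n)=\cot(\delta_n/2)-i(u_n+u_{n+1}).\tag{C3}$$

Consider $L=\sum_n\ln\sin(\delta_n/2)$. The corresponding product of sines is a constant of motion of the reactive mean-field model of Watanabe and Strogatz [13]. Here, Eqs. (C1)–(C3) give

$$\dot L=\frac{\operatorname{Re}c}{2}\Big[\sum_{n=1}^N\cot\frac{\delta_n}2-V\Big],\tag{C4}$$

in which the reactive coefficient $A$ has cancelled.

The sum of cotangents tends to $+\infty$ at the boundary of the simplex, so it has an interior minimum. For $\alpha,\beta>0$ with $\alpha+\beta<\pi$,

$$\cot\alpha+\cot\beta=\frac{2\sin(\alpha+\beta)}{\cos(\alpha-\beta)-\cos(\alpha+\beta)}.$$

Replacing two unequal angles by their mean thus strictly lowers the sum. Its minimum is $N\cot(\Omega/2N)$, reached only at $\delta_n=\Omega/N$.

By Eq. (C2), $\dot L>0$ everywhere else. Since $L\to-\infty$ at the boundary, its superlevel sets are compact. Every trajectory in the simplex therefore converges to the wave, which completes (a).

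### Almost-global convergence

For $A=0$, Eq. (C1) is the gradient flow $\dot\varphi=\frac c4\nabla V$, and $V$ is four times the signed area swept by the polygon. For closed linkages, the critical points of the area are the inscribed polygons, and their Morse indices are known [17,18]. We give the short argument needed for our twisted polygons.

At a critical point, $2\operatorname{Re}u_n=|G_{n+1}|^2-|G_n|^2=0$. All vertices thus lie on a circle centered at the origin. Each side subtends an angle $\pm\vartheta$ with $0<\vartheta\le\pi$, and these angles add up to $\Omega$ modulo $2\pi$. By (H2), $\vartheta\ne\pi$, and there are finitely many critical points up to a common rotation.

If all the signs agree, the point is a uniform wave. Otherwise, two consecutive sides fold back, so that $z_{n+1}=-z_n$. Rotating these two sides together moves only $G_{n+1}$ and leaves $V$ unchanged. It nevertheless changes $\operatorname{Re}u_n$ at the rate $\operatorname{Im}(G_n\bar z_n)$, which is nonzero because the side is not a diameter.

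The Hessian form thus vanishes on a vector that is not in its kernel, so it is indefinite. Every critical point other than the stable waves therefore has an unstable direction.

Now allow $|A/B|$ to be small. Surround each critical point by a small outer ball and a much smaller inner ball. Outside the inner balls, $\dot V$ remains bounded below by a positive constant. Going from an inner ball to the boundary of its outer ball raises $V$ by a fixed amount, which exceeds the variation of $V$ on any inner ball. This can happen only finitely often, so every trajectory eventually stays in one outer ball.

Near a stable wave, the trajectory converges to that wave. Near any other critical point, the trajectories that stay lie on a center-stable manifold of positive codimension. Their initial conditions have measure zero, which proves (c). ∎
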